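# Time averaged diffusivities for Lévy walks at all lag times: Mittag-Leffler law and Gaussian correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time averaged mean squared displacement (TAMSD) of a Lévy walk with constant speed in any dimension. Its deviation from ballistic motion is shown to be proportional to the number of renewals, with an error bound that holds for every sojourn time distribution, lag time $\Delta$ and measurement time $t$. In the ballistic case, with tail index $0<\alpha<1$, this proves that the Mittag-Leffler law found by Froemberg and Barkai holds if and only if $\Delta/t\to0$. For large lags the leading correction has relative size $(\Delta/t)^{\alpha/2}$. Suitably normalized, it is a Gaussian process in the lag time, independent of the Mittag-Leffler amplitude, and we calculate its covariance. An integral test decides up to which lags the proportionality holds along almost every trajectory. In the enhanced diffusion regime the same bound gives the asymptotic variance of the TAMSD.

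## 1 Introduction

The diffusion constant of a Brownian particle can be measured in two ways. One may average the squared displacement over many particles, or follow one particle for a time $t$ and form the time averaged mean squared displacement (TAMSD)

$$\overline{\delta^2}=\frac1{t-\Delta}\int_0^{t-\Delta}|x(s+\Delta)-x(s)|^2\,ds .\tag{1}$$

For long measurements the two procedures agree. In anomalous diffusion they often do not, and $\overline{\delta^2}$ may stay random [1]. Since single particle tracking delivers Eq. (1) as a function of the lag $\Delta$, one needs the statistics of this whole function.

The Lévy walk is the standard model of superdiffusion at finite speed [2]. A particle moves with speed $v_0$ and turns after sojourn times whose distribution has a power law tail of index $\alpha$. For $0<\alpha<1$ the motion is ballistic, and $\overline{\delta^2}$ approaches the nonrandom value $v_0^2\Delta^2$ [3]. For $1<\alpha<2$ the diffusion is enhanced, and the TAMSD fluctuates strongly at finite times [4].

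Froemberg and Barkai [5,6] found that in the ballistic case the deficit $v_0^2\Delta^2-\overline{\delta^2}$ is proportional to the number of turns, and hence Mittag-Leffler distributed. Their derivation applies to lags below the shortest sojourn time, when no averaging window contains two turns. For larger lags they assumed the proportionality, fixed its prefactor from the mean, and confirmed the distribution by simulation. Albers and Radons later analyzed the mean TAMSD and the ergodicity breaking parameter of generalized Lévy walks [7]. A recent discussion of ergodicity in such models is given in [8].

At fixed $\Delta$ the deficit is an additive functional of a null recurrent process. For such functionals both Mittag-Leffler limits [9] and mixed Gaussian corrections [10,11] are known. These theorems concern a fixed observable, and they give no control when $\Delta$ grows with $t$. A window may then contain arbitrarily many turns. To our knowledge, neither the range of validity of the Mittag-Leffler law nor the correction to it has been determined in this situation.

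In this article we determine both. The tool is an explicit decomposition of the TAMSD into a multiple of the number of renewals, a martingale and a boundary term. Decompositions of this type go back to Gordin [12]. The one used here can be estimated uniformly in the lag and in the sojourn time distribution.

The article is organized as follows. Section 2 derives the decomposition and the error bound, Eq. (15). Section 3 treats the ballistic regime and contains the sharp range of the Mittag-Leffler law, the integral test Eq. (23), and the Gaussian correction Eqs. (24)–(27). Section 4 treats enhanced diffusion. The longer proofs are given in the appendices.

## 2 Arbitrary sojourn time distribution

We set $v_0=1$. The sojourn times $\tau_1,\tau_2,\dots$ are independent, identically distributed, positive and finite. We write $\Psi(s)=\Pr(\tau>s)$ and $\tilde\psi(u)=\langle e^{-u\tau}\rangle$. The renewal times are $T_k=\tau_1+\dots+\tau_k$, and $n_t$ is the number of renewals in $(0,t]$.

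On $[T_{k-1},T_k)$ the velocity is $v(s)=V_k$. The $V_k$ form a stationary ergodic sequence of unit vectors in $d$ dimensions, independent of the sojourn times, with

$$\langle V_{k+1}\,|\,V_1,\dots,V_k\rangle=\rho V_k,\qquad -1\le\rho<1 .\tag{2}$$

In particular $\langle V\rangle=0$. The alternating walk of [5,6] has $d=1$ and $\rho=-1$. (We choose its initial sign at random, which does not affect $\overline{\delta^2}$.) Independent directions with zero mean have $\rho=0$. For persistent walks with symmetric turns, $\rho$ is the mean cosine of the turning angle.

The quantities of interest are the total deficit and its normalized version,

$$D_t(\Delta)=(t-\Delta)\big(\Delta^2-\overline{\delta^2}\big),\qquad \xi=\frac{D_t(\Delta)}{\langle D_t(\Delta)\rangle}.\tag{3}$$

The variable $\xi$ is the one introduced in [5,6].

Let $\nu=n_t+1$, let $U(t)=\langle\nu\rangle$ be the renewal function, and put $m_j(s)=\langle\min(\tau,s)^j\rangle$. The sum $\sum_{k\le\nu}\min(\tau_k,t)$ lies between $t$ and $2t$, so Wald's identity gives the known bounds [13]

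$$t\le U(t)\,m_1(t)\le 2t .\tag{4}$$

Squaring $\nu=\sum_{k\ge0}\mathbf 1\{T_k\le t\}$ gives $\langle\nu^2\rangle\le2U(t)^2$. Throughout this section $c$ and $C$ denote positive constants that **depend only on $\rho$**.

### 2.1 Decomposition of the TAMSD

Since the speed is one, the deficit of a single window is

$$\Delta^2-|x(s+\Delta)-x(s)|^2=2\iint_{s<s_1<s_2<s+\Delta}\big[1-v(s_1)\cdot v(s_2)\big]\,ds_1ds_2 .\tag{5}$$

Put $v(s)=V_1$ for $s<0$ and define

$$I_t=2\int_0^t ds_2\int_0^\Delta dr\,(\Delta-r)\big[1-v(s_2)\cdot v(s_2-r)\big].\tag{6}$$

Integrating Eq. (5) over $0\le s\le t-\Delta$ gives the pair $(s_2-r,s_2)$ a weight between $0$ and $\Delta-r$. The weight is exactly $\Delta-r$ for $\Delta\le s_2\le t-\Delta$. The $s_2$-integrand in Eq. (6) is at most $2\Delta^2$, and it vanishes once the current sojourn has lasted longer than $\Delta$. Hence $0\le I_{T_\nu}-D_t\le6\Delta^3$.

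It remains to analyze the contribution $Y_k=I_{T_k}-I_{T_{k-1}}$ of each sojourn. For $r>0$ define

$$J_k(r)=\mathbf 1\{\tau_k>r\},\qquad y_k(r)=1-V_{k+1}\cdot v(T_k-r),$$

$$\eta_k(r)=-(V_{k+1}-\rho V_k)\cdot v(T_k-r).$$

Then $y_0=0$, $0\le y_k\le2$ and $|\eta_k|\le2$. We denote convolution on the positive half line by $*$ and Laplace transforms by a tilde.

The integral of $1-v(s_2)\cdot v(s_2-r)$ over the $k$th sojourn is $(J_k*y_{k-1})(r)$. With $e_k=e^{-u\tau_k}$ and $X_k=u\tilde y_k(u)$, the transform of $Y_k$ with respect to $\Delta$ is therefore

$$\tilde Y_k=2u^{-4}X_{k-1}(1-e_k).$$

Moreover, $1-V_k\cdot v(T_k-r)$ equals $y_{k-1}(r-\tau_k)$ for $r>\tau_k$ and vanishes for $r<\tau_k$. This gives the recursion

$$X_k=1-\rho+\rho e_kX_{k-1}+u\tilde\eta_k .\tag{7}$$

Set $\mu=(1-\rho)/(1-\rho\tilde\psi)$ and $h=\mu(1-\tilde\psi)/(1-\rho)$. These satisfy $\mu\tilde\psi+h=\mu+\rho h=1$. Inserting Eq. (7), one verifies

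$$X_{k-1}(1-e_k)=\mu(1-\tilde\psi)+\mu X_{k-1}(\tilde\psi-e_k)+hu\tilde\eta_k-h(X_k-X_{k-1}).\tag{8}$$

Each term can be inverted. The function $\mu/u$ is the transform of $G(s)=1-\langle\rho^{\,n_s+1}\rangle$, which lies in $[0,2]$. Let $g(s)=2\int_0^sG$. Then Eq. (8) becomes

$$Y_k=\chi+A_k+B_k-(R_k-R_{k-1}),$$

where

$$\chi=g*\Psi*1,\qquad \tilde\chi(u)=\frac{2(1-\rho)\,[1-\tilde\psi(u)]}{u^4\,[1-\rho\tilde\psi(u)]},\tag{9}$$

$$A_k=g*(J_k-\Psi)*y_{k-1},\qquad B_k=\frac{g*\Psi*\eta_k}{1-\rho},\qquad R_k=\frac{g*\Psi*y_k}{1-\rho}.\tag{10}$$

All these functions are continuous, so the identity holds for every $\Delta$. Note that $|B_k|$ and $|R_k|$ are at most $2\chi/(1-\rho)$, and that $\chi\le2\Delta^3$.

Let $\mathcal F_k$ be the history $(\tau_1,\dots,\tau_k,V_1,\dots,V_{k+1})$. Given $\mathcal F_{k-1}$, the term $A_k$ has mean zero because $\langle J_k\rangle=\Psi$. The term $B_k$ has conditional mean zero by Eq. (2). Thus $M_n=\sum_{k\le n}(A_k+B_k)$ is a martingale. Summing up to $\nu$, we obtain for every trajectory and all $0<\Delta<t$

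$$\big|D_t(\Delta)-\chi(\Delta)\,n_t-M_\nu(\Delta)\big|\le C_0\Delta^3 ,\tag{11}$$

where $C_0$ depends only on $\rho$.

### 2.2 Error bound

The increments $A_k+B_k$ vanish at zero lag. Differentiation with respect to the lag replaces $g$ by $2G$ in Eq. (10), so $M_n'$ is also a martingale, and

$$|(A_k+B_k)'(r)|\le Cr\,[\min(\tau_k,r)+m_1(r)].\tag{12}$$

Consequently $A_k+B_k$ is bounded by $C\Delta^3$ and has conditional variance at most $C\Delta^4m_2(\Delta)$.

We also need a lower bound on $\chi$. For all $u,s>0$,

$$\min(1,1-\rho)\le\mu=u\tilde G(u)\le u\int_0^sG+2e^{-us}.$$

Taking $us$ equal to a large constant shows that $cs\le g(s)\le4s$. Since $m_1(\Delta/2)\ge m_1(\Delta)/2$, Eq. (9) yields

$$c\Delta^2m_1(\Delta)\le\chi(\Delta)\le2\Delta^2m_1(\Delta).\tag{13}$$

Together with Eq. (4) and $m_2(\Delta)\le\Delta m_1(\Delta)$, this gives

$$\Delta^3\le C\chi(\Delta)U(\Delta),\qquad \Delta^4m_2(\Delta)\le C\chi(\Delta)^2U(\Delta).\tag{14}$$

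The index $\nu$ is a stopping time with mean $U(t)$. Optional stopping gives $\langle M_\nu\rangle=0$ and $\langle M_\nu^2\rangle\le CU(t)\Delta^4m_2(\Delta)$. We conclude that **for every sojourn time distribution and all $0<\Delta<t$**,

$$\big\langle(D_t-\chi n_t)^2\big\rangle\le C\big[U(t)\Delta^4m_2(\Delta)+\Delta^6\big]\le C\chi^2\,U(\Delta)\,U(t),\tag{15}$$

$$\big|\langle D_t\rangle-\chi\langle n_t\rangle\big|\le C\chi\,U(\Delta).\tag{16}$$

Using $U\ge1$ and $\langle n_t^2\rangle\le2U(t)^2$, we find that whenever $U(\Delta)\le cU(t)$,

$$\Big\langle\Big(\xi-\frac{n_t}{U(t)}\Big)^2\Big\rangle\le C\,\frac{U(\Delta)}{U(t)} .\tag{17}$$

Thus the proportionality to the number of turns requires only that a window hold few renewals compared with the whole measurement. No power law tail is needed, and the prefactor is given by Eq. (9) at every lag.

## 3 Ballistic regime

We now let $\Psi$ be regularly varying with index $-\alpha$, $0<\alpha<1$, that is, $\Psi(zs)/\Psi(s)\to z^{-\alpha}$ as $s\to\infty$. From here on, constants may depend on $\Psi$ and on other fixed parameters. With $a(s)=\Gamma(1-\alpha)\Psi(s)$, Karamata's theorems give [14,15]

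$$1-\tilde\psi(1/s)\sim a(s),\qquad U(s)\sim\frac1{\Gamma(1+\alpha)a(s)},\qquad m_j(s)\sim\frac{j\,s^j\Psi(s)}{j-\alpha}.\tag{18}$$

### 3.1 Ensemble average of $\overline{\delta^2}$

The function $\chi$ is nondecreasing and $\mu\to1$ as $u\to0$. The Tauberian theorem applied to Eq. (9) therefore gives

$$\chi(\Delta)\sim\frac{2\Delta^3a(\Delta)}{\Gamma(4-\alpha)},\qquad\Delta\to\infty,\tag{19}$$

whatever the value of $\rho$. By Eq. (16), for $\Delta\to\infty$ and $\Delta/t\to0$,

$$\Delta^2-\langle\overline{\delta^2}\rangle\sim\frac{2\Delta^3\,\Psi(\Delta)}{\Gamma(1+\alpha)\Gamma(4-\alpha)\,t\,\Psi(t)} .\tag{20}$$

For a pure power law this is the large lag formula of [5,6]. For the alternating walk with $\tau\ge1$ and $\Delta\le1$, Eq. (9) gives $\chi=2\Delta^3/3$, which is their small lag formula. Equation (9) also describes the entire crossover between the two.

### 3.2 Fluctuations of the time averages

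**Range of the Mittag-Leffler law:** Let $0<\Delta(t)<t$ be any choice of lags. Then, as $t\to\infty$, the law of $\xi$ converges to the Mittag-Leffler law with density

$$p(\xi)=\frac{\Gamma^{1/\alpha}(1+\alpha)}{\alpha\,\xi^{1+1/\alpha}}\;l_{\alpha,1}\!\left[\frac{\Gamma^{1/\alpha}(1+\alpha)}{\xi^{1/\alpha}}\right]\tag{21}$$

**if and only if $\Delta/t\to0$.** Here $l_{\alpha,1}$ is the one-sided stable density with Laplace transform $e^{-u^\alpha}$. In that case the variance of $\xi$ tends to $2\Gamma^2(1+\alpha)/\Gamma(1+2\alpha)-1$.

For sufficiency, recall that $n_t/U(t)$ converges to the law (21), together with its moments [9,14]. If $\Delta/t\to0$, then $U(\Delta)/U(t)\to0$, and Eq. (17) applies.

For necessity, suppose that $\Delta/t$ stays bounded away from zero along a sequence. Let $f_s=T_{n_s+1}-s$ be the forward recurrence time. Equation (2) gives $\langle V_j\cdot V_k\rangle=\rho^{|j-k|}$, so conditioning on $f_s$ yields

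$$\langle1-v(s)\cdot v(s+r)\rangle=\langle G(r-f_s)\,\mathbf 1\{f_s\le r\}\rangle .$$

In Eq. (5), keep only $s_1$ in the first half of the window and $s_2-s_1\le\Delta/2$. This shows that

$$\Delta^2-\langle\overline{\delta^2}\rangle\ge\frac\Delta2\,g(\Delta/4)\,\inf_{s\le t}\Pr(f_s\le\Delta/4).$$

By Dynkin's theorem [14], $f_s/s$ has a limit law with positive density on $(0,\infty)$. The infimum therefore stays bounded away from zero, and the right hand side is at least $c\Delta^2$. Hence $\xi\le1/c$ along the sequence, whereas the law (21) has unbounded support.

**A single trajectory:** An experiment uses many lags from one record. We therefore consider the largest relative error up to a lag $\Lambda$,

$$\mathcal E_t(\Lambda)=\sup_{1\le\Delta\le\Lambda}\left|\frac{D_t(\Delta)}{\chi(\Delta)\,n_t}-1\right| .$$

The lower limit $1$ may be replaced by any fixed time resolution. Appendix B shows that for every $\omega>0$ and all $1\le\Lambda<t$,

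$$\Pr\Big(\sup_{s\ge t}\mathcal E_s(\Lambda)>\omega\Big)\le C_\omega\,\frac{\Psi(t)}{\Psi(\Lambda)} .\tag{22}$$

So for $\Lambda/t\to0$ the entire curve $D_t(\Delta)$ is, with high probability, the fixed curve $\chi(\Delta)$ times one random amplitude.

Convergence with probability one requires more. Let $\Lambda(t)\le t/4$ be nondecreasing and unbounded, with $\Lambda(t)/t$ nonincreasing. Then **$\mathcal E_t(\Lambda(t))\to0$ almost surely if and only if**

$$\int^\infty\frac{\Psi(t)}{\Psi(\Lambda(t))}\,\frac{dt}t<\infty .\tag{23}$$

If the integral diverges, then almost surely

$$\liminf_{t\to\infty}\frac{D_t(\Lambda(t))}{\chi(\Lambda(t))\,n_t}=0 .$$

Both statements are proved in Appendix B. The test is of the kind known from strong laws with infinite mean [13]. For example, with $\Lambda=t/(\ln t)^\gamma$ the Mittag-Leffler law holds for every $\gamma>0$, but almost sure convergence holds exactly for $\gamma>1/\alpha$.

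### 3.3 Gaussian correction

Once the amplitude is known, how much does the shape of the TAMSD still fluctuate? Let $\Delta\to\infty$ and $\Delta/t\to0$, and define

$$\zeta_t(z)=\frac{D_t(z\Delta)-\chi(z\Delta)\,n_t}{\Delta^3\sqrt{a(\Delta)\,n_t}} .\tag{24}$$

In Appendix A we prove that **$(\xi,\zeta_t)$ converges in distribution to a pair consisting of a Mittag-Leffler variable and an independent centered Gaussian process $\zeta$.** The convergence of $\zeta_t$ holds in the space of continuous functions on any interval $[0,z_0]$. The covariance $K(z,z')=\langle\zeta(z)\zeta(z')\rangle$ has the double Laplace transform

$$\tilde K(u,w)=\frac{4\beta}{(uw)^4}\left[1+\frac{\kappa\,\beta}{(u+w)^\alpha}\right],\qquad\beta=u^\alpha+w^\alpha-(u+w)^\alpha .\tag{25}$$

Here $\kappa=\operatorname{tr}\Sigma^2$ with $\Sigma=\langle VV^{\mathsf T}\rangle$. Thus $\kappa=1$ in one dimension and $\kappa=1/d$ for isotropic walks. The persistence $\rho$ and the short time form of $\Psi$ have dropped out.

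To invert Eq. (25), define

$$P_{i,j}(z,z')=\frac{z^iz'^j+z^jz'^i}{\Gamma(1+i)\Gamma(1+j)},\qquad (\mathcal D_\gamma f)(z,z')=\int_0^{\min(z,z')}\frac{s^{\gamma-1}}{\Gamma(\gamma)}f(z-s,z'-s)\,ds .$$

The operator $\mathcal D_\gamma$ multiplies the double transform by $(u+w)^{-\gamma}$. Expanding $\beta$ and $\beta^2$, we find

$$\frac K4=(1-2\kappa)P_{3-\alpha,3}-(1-\kappa)\,\mathcal D_{1-\alpha}P_{2,3}+\kappa\,\mathcal D_\alpha\big(P_{3-2\alpha,3}+P_{3-\alpha,3-\alpha}\big).\tag{26}$$

This function is homogeneous of degree $6-\alpha$. On the diagonal the integrals are Beta functions, and

$$\frac{K(1,1)}4=\frac{1-2\kappa}{3\Gamma(4-\alpha)}-\frac{20(1-\kappa)}{\Gamma(7-\alpha)}+\frac{2\kappa\,\Gamma(7-2\alpha)}{\Gamma(7-\alpha)}\left[\frac1{6\Gamma(4-2\alpha)}+\frac1{\Gamma^2(4-\alpha)}\right].\tag{27}$$

This variance is positive. Otherwise homogeneity and the Cauchy–Schwarz inequality would give $K\equiv0$, contrary to Eq. (25). The order of the bound $C\chi^2U(\Delta)U(t)$ in Eq. (15) therefore cannot be improved.

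By Eq. (19), the relative correction is of order $[a(\Delta)n_t]^{-1/2}$, which is $(\Delta/t)^{\alpha/2}$ for a pure power law. It is governed by the number of sojourns longer than $\Delta$, which is much smaller than $n_t$.

**Measuring the exponent:** The random amplitude cancels in a ratio of two lags. Let

$$\hat\alpha=3-\log_2\frac{D_t(2\Delta)}{D_t(\Delta)},\qquad \alpha_\Delta=3-\log_2\frac{\chi(2\Delta)}{\chi(\Delta)} .$$

The deterministic number $\alpha_\Delta$ tends to $\alpha$. From Eqs. (19) and (24),

$$\ln\frac{D_t(z\Delta)}{\chi(z\Delta)n_t}=\frac{\Gamma(4-\alpha)\,z^{\alpha-3}\,\zeta_t(z)}{2\sqrt{a(\Delta)n_t}}\,[1+o(1)]$$

in probability, while $D_t(\Delta)/\Delta^3\sim2a(\Delta)n_t/\Gamma(4-\alpha)$. Hence $\sqrt{D_t(\Delta)/\Delta^3}\,(\hat\alpha-\alpha_\Delta)$ is asymptotically normal, with mean zero and variance

$$\frac{\Gamma(4-\alpha)}{2\ln^22}\Big[(1+2^\alpha)K(1,1)-2^{\alpha-2}K(1,2)\Big].\tag{28}$$

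The estimate and its error bar thus come from the TAMSD of one trajectory, without any need to detect individual turns.

## 4 Enhanced diffusion regime

Now let $\Psi$ be regularly varying with index $-\alpha$, $1<\alpha<2$. Simulations in [6] indicated that the ergodicity breaking parameter decays roughly as $t^{1-\alpha}$, and that the width of the TAMSD distribution grows as $\Delta^4$. It was left open there whether the second observation is a transient.

The variance of the number of renewals is known [16,17]:

$$\operatorname{Var}n_t\sim\frac{2t^3\Psi(t)}{(2-\alpha)(3-\alpha)\langle\tau\rangle^3}.\tag{29}$$

A short proof is included in Appendix C. For $\Delta\ge1$, Eq. (13) shows that $\chi$ is of order $\Delta^2$. Also $m_2(s)\sim2s^2\Psi(s)/(2-\alpha)$ and $U(t)\sim t/\langle\tau\rangle$. The first inequality in Eq. (15) then gives

$$\frac{\langle(D_t-\chi n_t)^2\rangle}{\chi^2\operatorname{Var}n_t}\le C\left[\frac{m_2(\Delta)}{m_2(t)}+\frac{\Delta^2}{t^3\Psi(t)}\right].$$

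The right hand side vanishes if $\Delta^2=o(t^3\Psi(t))$. In this range of lags,

$$\operatorname{Var}\overline{\delta^2}\sim\frac{2\chi(\Delta)^2\,t\,\Psi(t)}{(2-\alpha)(3-\alpha)\langle\tau\rangle^3}.\tag{30}$$

By Eq. (9), $\chi\sim\langle\tau\rangle\Delta^2$ at large lags. For a pure power law the variance is therefore asymptotically proportional to $\Delta^4t^{1-\alpha}$, so the $\Delta^4$ law is the true long time behavior.

At fixed $\Delta$, Eq. (16) gives $\langle\overline{\delta^2}\rangle\to\Delta^2-\chi/\langle\tau\rangle$. This limit is positive, because a positive fraction of the windows contains no turn. The ergodicity breaking parameter is then

$$\mathrm{EB}=\frac{\operatorname{Var}\overline{\delta^2}}{\langle\overline{\delta^2}\rangle^2}\sim\left[\frac{\chi}{\langle\tau\rangle\Delta^2-\chi}\right]^2\frac{2t\,\Psi(t)}{(2-\alpha)(3-\alpha)\langle\tau\rangle}.\tag{31}$$

## 5 Summary

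The deviation of the TAMSD from ballistic motion measures the number of renewals of a Lévy walk. We have proved this for arbitrary sojourn time distributions and in any dimension, with an exact prefactor and a mean square relative error of order at most $U(\Delta)/U(t)$.

In the ballistic regime the Mittag-Leffler law of [5,6] holds precisely for $\Delta=o(t)$, and one amplitude serves all these lags simultaneously. Almost sure convergence holds in the slightly smaller range given by Eq. (23). The remaining fluctuations at large lags are described by a Gaussian process that depends only on $\alpha$ and $\kappa$, and they provide error bars for a single trajectory. In the enhanced regime the same relation yields the variance of the TAMSD.

We have not determined the distribution for lags proportional to $t$, and Eq. (30) is proved only in the stated range of lags. Walks whose speed depends on the sojourn time [7] are not covered.

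## Appendix A: Gaussian limit

Put $\varepsilon=a(\Delta)$, $N=1/a(t)$ and $\sigma^2=\Delta^6N\varepsilon$. Then $\varepsilon\to0$ and $N\varepsilon\to\infty$. The remainder in Eq. (11) is $o(\sigma)$, uniformly for lags $z\Delta$ with $z\le z_0$. It therefore suffices to study $M_\nu(z\Delta)/\sigma$.

By Eq. (12), optional stopping and Eq. (18),

$$\Big\langle\int_0^{z_0}\big[\partial_zM_\nu(z\Delta)/\sigma\big]^2dz\Big\rangle\le C .$$

Since $M_\nu(0)=0$, this gives tightness in $C[0,z_0]$, and only finitely many values of $z$ need be considered. At each of them $\sum_{k\le\nu}B_k$ has variance at most $CU(t)\chi(z_0\Delta)^2=O(\varepsilon\sigma^2)$. We may thus keep only the terms $A_k$.

### A.1 Correlations of the past velocities

Fix $\lambda,u,w>0$. Let $[\,\cdot\,]$ denote the average over $0\le k<L=\lfloor\lambda N\rfloor$. Define

$$Q_k=\frac u\Delta\int_0^\infty e^{-ur/\Delta}\,v(T_k-r)\,dr ,$$

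and define $Q_k'$ in the same way with $w$ in place of $u$. Then $|Q_k|\le1$ and $X_k(u/\Delta)=1-V_{k+1}\cdot Q_k$. With $e=e^{-u\tau_{k+1}/\Delta}$ and $e'=e^{-w\tau_{k+1}/\Delta}$ we have

$$Q_{k+1}=eQ_k+(1-e)V_{k+1},\qquad\langle1-e\rangle\sim\varepsilon u^\alpha .$$

The vectors $Q_k$ thus vary slowly. For bounded $f$ and Lipschitz $\Phi$, this implies

$$\big[f(V_{k+1})\,\Phi(Q_k,Q_k')\big]-\langle f(V)\rangle\,\big[\Phi(Q_k,Q_k')\big]\to0\quad\text{in the mean.}\tag{A.1}$$

To see this, cut the average into blocks of length $\ell$. Freezing $\Phi$ within each block costs $O(\ell\varepsilon)$. By stationarity and the ergodic theorem, the block average of $f(V)-\langle f(V)\rangle$ has a mean modulus that is the same in every block and tends to zero as $\ell\to\infty$. Let first $t\to\infty$ and then $\ell\to\infty$.

The matrix $\Pi_k=Q_kQ_k'^{\mathsf T}$ obeys

$$\begin{aligned}\Pi_{k+1}-\Pi_k={}&-(1-ee')\,\Pi_k+e(1-e')\,Q_kV_{k+1}^{\mathsf T}\\&+e'(1-e)\,V_{k+1}Q_k'^{\mathsf T}+(1-e)(1-e')\,V_{k+1}V_{k+1}^{\mathsf T}.\end{aligned}$$

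The four scalar factors lie in $[0,1]$, are independent of $\mathcal F_k$, and have means $O(\varepsilon)$. The first has mean $\sim\varepsilon(u+w)^\alpha$, and the last has mean $\sim\varepsilon\beta$.

Sum over $k<L$. The left hand side stays bounded. Replacing the scalar factors by their means produces a martingale error of variance $O(L\varepsilon)$. Now divide by $L\varepsilon\to\infty$. The two mixed terms vanish by Eq. (A.1), since $\langle V\rangle=0$. Hence $[\Pi_k]\to\beta(u+w)^{-\alpha}\Sigma$ in probability. A second use of Eq. (A.1) gives

$$\big[X_k(u/\Delta)X_k(w/\Delta)\big]\to1+\kappa\beta(u+w)^{-\alpha}\quad\text{in probability.}\tag{A.2}$$

Let $H_\Delta(r,r')=[y_k(\Delta r)\,y_k(\Delta r')]$. This function is bounded by $4$, and its double Laplace transform is the left hand side of Eq. (A.2) divided by $uw$. Linear combinations of exponentials are dense among the integrable functions on the quadrant. Therefore $\iint H_\Delta f\to\iint Hf$ in probability for every integrable $f$, where $H$ is bounded and nonrandom, with

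$$\tilde H(u,w)=\frac{1+\kappa\beta(u+w)^{-\alpha}}{uw}.$$

### A.2 Covariance

Let $g_\Delta(z)=g(\Delta z)/\Delta$. Since $\mu\to1$ as $u\to0$, the Tauberian theorem gives $g_\Delta(z)\to2z$ locally uniformly. The rescaled covariance of $J_k$ is

$$j_\Delta(s,s')=\frac{\Psi(\Delta\max(s,s'))-\Psi(\Delta s)\Psi(\Delta s')}{\varepsilon}.$$

By Eq. (18) and regular variation, $j_\Delta$ converges in $L^1$ on bounded sets to $\max(s,s')^{-\alpha}/\Gamma(1-\alpha)$. This limit has transform $\beta/(uw)$, as follows from

$$\max(s,s')^{-\alpha}=\int_0^\infty\mathbf 1\{r>s\}\,\mathbf 1\{r>s'\}\,\alpha r^{-1-\alpha}\,dr .$$

Rescaling Eq. (10), and convolving in both variables, we obtain

$$\frac1{\sigma^2}\sum_{k\le L}\big\langle A_k(z\Delta)A_k(z'\Delta)\,\big|\,\mathcal F_{k-1}\big\rangle=\frac LN\,\big(H_\Delta*j_\Delta*(g_\Delta\otimes g_\Delta)\big)(z,z').\tag{A.3}$$

The right hand side converges in probability to $\lambda K(z,z')$, where $K$ is continuous and

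$$\tilde K=\tilde H\cdot\frac{\beta}{uw}\cdot\frac4{(uw)^2}.$$

This is Eq. (25).

### A.3 Independence of the amplitude

Fix $z_1,\dots,z_p$, and let $\mathbf a_k$ be the vector with components $A_k(z_i\Delta)/\sigma$. Then $|\mathbf a_k|\le C(N\varepsilon)^{-1/2}\to0$, and the conditional mean of $|\mathbf a_k|^2$ is at most $C/N$.

Take step functions $\theta(\lambda)\in\mathbb R^p$ and $b(\lambda)\ge0$ with bounded support, and put

$$\vartheta_k=i\,\theta(k/N)\cdot\mathbf a_k-b(k/N)\,\tau_k/t .$$

By Eq. (18), $1-\tilde\psi(b/t)\sim b^\alpha/N$. The cross term between the two parts of $\vartheta_k$ satisfies

$$\big|\big\langle(e^{i\theta\cdot\mathbf a_k}-1)(e^{-b\tau_k/t}-1)\,\big|\,\mathcal F_{k-1}\big\rangle\big|\le C(N\varepsilon)^{-1/2}\,[1-\tilde\psi(b/t)]=o(1/N).$$

Hence, with an error that is uniform in $k$ and in the history,

$$\langle e^{\vartheta_k}|\mathcal F_{k-1}\rangle=1-\tfrac12\big\langle(\theta\cdot\mathbf a_k)^2\,\big|\,\mathcal F_{k-1}\big\rangle-\frac{b^\alpha}N+o(1/N).$$

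Let $\mathcal P$ be the product of these conditional means. There are $O(N)$ nontrivial factors, each equal to $1+O(1/N)$, so $|\mathcal P|\ge c$. By Eq. (A.3), $\mathcal P$ converges in probability to

$$\mathcal P_0=\exp\Big(-\int\big[\tfrac12\theta^{\mathsf T}K\theta+b^\alpha\big]d\lambda\Big).$$

Since $\langle e^{\sum\vartheta_k}/\mathcal P\rangle=1$ and $|e^{\sum\vartheta_k}|\le1$, bounded convergence gives $\langle e^{\sum\vartheta_k}\rangle\to\mathcal P_0$.

Consequently the finite dimensional distributions of $\big(\sum_{k\le\lambda N}\mathbf a_k,\;T_{\lfloor\lambda N\rfloor}/t\big)$ converge to those of $(W(\lambda),S(\lambda))$. Here $W$ is a Brownian motion with covariance matrix $K(z_i,z_j)$, and $S$ is an independent $\alpha$-stable subordinator.

It remains to stop at $\nu$. For a mesh $\omega>0$, let $\nu'$ be the first index of the form $\lfloor j\omega N\rfloor$ with $T_{\nu'}>t$. It is a stopping time with $0\le\nu'-\nu\le\omega N+1$, so

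$$\Big\langle\Big|\sum_{\nu<k\le\nu'}\mathbf a_k\Big|^2\Big\rangle\le C(\omega+1/N).$$

The variables $S(j\omega)$ have no atoms and $\nu'/N$ is tight. Thus $(\nu'/N,\sum_{k\le\nu'}\mathbf a_k)$ converges to $(Z_\omega,W(Z_\omega))$, where $Z_\omega$ is the first multiple of $\omega$ at which $S>1$. Letting $\omega\to0$ gives

$$\Big(n_t/N,\ \sum_{k\le\nu}\mathbf a_k\Big)\to(Z,W(Z)),\qquad Z=\inf\{\lambda:S(\lambda)>1\}.$$

Since $W$ is independent of $Z$, the vector $W(Z)/\sqrt Z$ is Gaussian with covariance $K$ and independent of $Z$. Finally, $\xi-\Gamma(1+\alpha)n_t/N\to0$ in probability by Eqs. (17) and (18). This proves the statement of Section 3.3.

## Appendix B: Single trajectories

### B.1 Proof of Eq. (22)

We use Burkholder's inequality [18] in the following form. If a martingale starting at zero has increments bounded by $b$ and total conditional variance at most $s^2$, then its maximum modulus has $L^6$ norm at most $C(s+b)$.

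Apply this to $M_k'$ using Eq. (12), and integrate over the lag. For $r\le\Lambda$ and $n\ge U(\Lambda)$, Eq. (14) gives

$$\Big\|\max_{k\le n}\,\sup_{\Delta\le r}|M_k(\Delta)|\Big\|_6\le C\big[r^2\sqrt{n\,m_2(r)}+r^3\big]\le C\chi(r)\sqrt{nU(r)} .$$

Define

$$w_k=\sup_{1\le\Delta\le\Lambda}\frac{|M_k(\Delta)|+C_0\Delta^3}{\chi(\Delta)} .$$

Cover $[1,\Lambda]$ by the intervals $[r/2,r]$ with $r=2^{-j}\Lambda\ge1$. Equation (13) gives $\chi(r)\le C\chi(r/2)$, and Potter's bounds [15] give $U(r)\le C2^{-j\alpha/2}U(\Lambda)$. Summing over $j$, we obtain

$$\Big\|\max_{k\le n}w_k\Big\|_6\le C\sqrt{nU(\Lambda)} .$$

Let $k_*$ be the last index with $w_k>\omega k/2$, and put $k_*=1$ if there is none. With $k_j=2^j\lceil U(\Lambda)\rceil$, Markov's inequality yields

$$\Pr(k_*>k_j)\le\sum_{i\ge j}\Pr\Big(\max_{k\le k_{i+1}}w_k>\omega k_i/2\Big)\le C_\omega2^{-3j}.\tag{B.1}$$

If $T_{k_*}\le t$, then $n_s+1>k_*$ for all $s\ge t$, and Eq. (11) gives $\mathcal E_s(\Lambda)\le\omega$. So it suffices to bound $\Pr(T_{k_*}>t)$.

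Lags up to $\Lambda$ cannot distinguish between sojourns longer than $\Lambda$. By Eq. (10), $k_*$ is therefore a function of the directions and of the truncated times $\hat\tau_k=\min(\tau_k,\Lambda)$. Given these data, the mean of $\min(\tau_k,t)$ is at most

$$\hat\tau_k\,\frac{m_1(t)}{\Lambda\Psi(\Lambda)} .$$

For $\tau_k<\Lambda$ this follows from $m_1(t)\ge\Lambda\Psi(\Lambda)$. For $\tau_k\ge\Lambda$ the conditional mean is at most $m_1(t)/\Psi(\Lambda)$.

Put $\hat T_k=\hat\tau_1+\dots+\hat\tau_k$. Then

$$\Pr(T_{k_*}>t)\le\frac1t\Big\langle\sum_{k\le k_*}\min(\tau_k,t)\Big\rangle\le\frac{m_1(t)}{t\,\Lambda\Psi(\Lambda)}\,\langle\hat T_{k_*}\rangle .$$

Equation (4) gives $\|\hat T_{k_j}\|_2\le C2^j\Lambda$. By Eq. (B.1) and the Cauchy–Schwarz inequality,

$$\langle\hat T_{k_*}\rangle\le\langle\hat T_{k_0}\rangle+\sum_{j\ge0}\Pr(k_*>k_j)^{1/2}\,\|\hat T_{k_{j+1}}\|_2\le C_\omega\Lambda .$$

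Since $m_1(t)\le Ct\Psi(t)$ for $t\ge1$, Eq. (22) follows.

### B.2 Proof of the integral test

We have $\Lambda(t)\le\Lambda(2t)\le2\Lambda(t)$. The integral (23) therefore converges together with $\sum_i\Psi(2^i)/\Psi(\Lambda(2^{i+1}))$. If it converges, apply Eq. (22) with $t=2^i$ and $\Lambda=\Lambda(2^{i+1})$. The Borel–Cantelli lemma then gives $\mathcal E_t(\Lambda(t))\to0$ almost surely.

Suppose now that the integral diverges. Since $\Pr(2^i<\tau\le2^{i+1})\sim(1-2^{-\alpha})\Psi(2^i)$, we have $\langle1/\Psi(\Lambda(\tau))\rangle=\infty$.

Choose $b_n$ with $n\Psi(b_n)\to1$, and fix constants $\ell_2\ge\ell_1>0$. The number of $n$ with $\ell_2b_n\le s$ is asymptotic to $\ell_2^{-\alpha}/\Psi(s)$. Hence the probabilities $p_n=\Pr(\Lambda(\tau)\ge\ell_2b_n)$ have an infinite sum.

Let $q=\sup_n\Pr(T_n>\ell_1b_n)$. The sequence $T_n/b_n$ is tight, so $q\to0$ as $\ell_1\to\infty$. By Markov's inequality, each partial sum of $\sum_np_n\mathbf 1\{T_n\le\ell_1b_n\}$ is at least half the corresponding partial sum of $\sum_np_n$, with probability at least $1-2q$. The first series therefore diverges with probability at least $1-2q$.

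Lévy's conditional Borel–Cantelli lemma [19] states that adapted events occur infinitely often almost surely on the set where their conditional probabilities have an infinite sum. So, with probability at least $1-2q$, there are infinitely many $n$ with

$$T_n\le\ell_1b_n,\qquad\Lambda(\tau_{n+1})\ge\ell_2b_n .$$

For such $n$ take $t=\tau_{n+1}$ and $\Delta=\Lambda(t)$. Then $T_n\le t<T_{n+1}$, so $n_t=n$. Only windows starting before $T_n$ have a deficit, whence $D_t\le T_n\Delta^2$. Equations (13) and (18) give

$$\frac{D_t}{\chi n_t}\le\frac{C\ell_1b_n}{n\,m_1(\ell_2b_n)}\to C(1-\alpha)\,\ell_1\ell_2^{\alpha-1}.$$

Letting first $\ell_2\to\infty$ and then $\ell_1\to\infty$ shows that the lower limit is zero almost surely.

## Appendix C: Variance of the number of renewals

Let $1<\alpha<2$ and set $U(s)=0$ for $s<0$. The martingale $\langle\nu|\mathcal F_k\rangle$ has increments

$$\mathbf 1\{T_{k-1}\le t\}\,\big[1+U(t-T_k)-U(t-T_{k-1})\big].$$

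Therefore

$$\operatorname{Var}n_t=\int_{[0,t]}\varphi(t-s)\,dU(s),\qquad\varphi(s)=\big\langle[U(s)-U(s-\tau)-1]^2\big\rangle .$$

Since $U(s)/s\to1/\langle\tau\rangle$, we have $U(s)-U(s-\tau)=\min(\tau,s)/\langle\tau\rangle+o(s)$ uniformly in $\tau$. We use this for $\tau>\omega s$.

For $\tau\le\omega s$, subadditivity gives $0\le U(s)-U(s-\tau)\le U(\tau)\le C(1+\tau)$. These values contribute at most $C[1+m_2(\omega s)]$ to $\varphi(s)$, which is asymptotic to $C\omega^{2-\alpha}m_2(s)$. Letting $\omega\to0$, we find

$$\varphi(s)\sim\frac{m_2(s)}{\langle\tau\rangle^2}\sim\frac{2s^2\Psi(s)}{(2-\alpha)\langle\tau\rangle^2}.$$

Finally, $\varphi(tz)/\varphi(t)\to z^{2-\alpha}$ uniformly on $[0,1]$, and $U(tz)/t\to z/\langle\tau\rangle$. Hence $\operatorname{Var}n_t\sim t\varphi(t)/[(3-\alpha)\langle\tau\rangle]$, which is Eq. (29).
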